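\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Uniqueness without perfect simulation\\ for chains with infinite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For imitation kernels and for attractive kernels, a unique compatible law can
always be perfectly simulated. We show that this fails for general positive
continuous kernels, and that no further condition can repair it. To each
countable rooted tree we attach such a kernel, with variations at most
$d^{-1/2+o(1)}$ and a unique compatible law, which is Bernoulli and has the
blowing-up property. This law can be obtained by coupling from the past if and
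only if it is a finitary factor of an i.i.d.\ process, and if and only if the
tree has an infinite branch. Hence no Borel condition on the kernel
characterizes perfect simulability. Moreover, some computable kernel admits a
coupling from the past, but none that an algorithm can carry out.
\end{abstract}

\medskip \noindent \textbf{keywords:} Perfect simulation, Chains with complete
connections, Finitary coding, Analytic sets.

\section{Introduction and main definitions}

We consider two-sided sequences of symbols from a finite alphabet $G$, in which
each symbol is drawn by a rule that may consult all the earlier ones. The rule
is a \emph{transition kernel} $p$, which assigns a probability
$p(\cdot|w_{-1},w_{-2},\ldots)$ on $G$ to every past. A process
$\mathbf X=(X_t,t\in\mathbb Z)$, or its law, is \emph{compatible} with $p$ if
$$
P(X_t=g\,|\,X_{t-1},X_{t-2},\ldots)=p(g|X_{t-1},X_{t-2},\ldots)\quad\text{a.s.}
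$$
for all $t$ and $g$. Stationarity is not required, and $\mathcal G(p)$ denotes
the set of compatible laws. The \emph{variation} $\var_d(p)$ is the supremum of
$|p(g|\mathbf w)-p(g|\mathbf w')|$ over all $g$ and all pasts that share their
$d$ most recent symbols. The kernel is \emph{regular} if it is strictly positive
and $\var_d(p)\to0$. In that case $\mathcal G(p)$ is not empty, by compactness.
If it has a single element, that element is stationary.

We use two notions of perfect simulation, a narrow one and a wide one. Let
$(U_t,t\in\mathbb Z)$ be i.i.d.\ with values in a standard Borel space. A
\emph{coupling function} for $p$ is a measurable map $f$ such that
$f(U_0;\mathbf w)$ has law $p(\cdot|\mathbf w)$ for every past $\mathbf w$. Given
$r\in\mathbb Z$ and $\mathbf w\in G^{\mathbb Z}$, let $\mathbf X^{r,\mathbf w}$
be the sequence that equals $\mathbf w$ up to time $r$ and satisfies
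\begin{equation}\label{rec}
X_t=f(U_t;X_{t-1},X_{t-2},\ldots)
\end{equation}
for $t>r$.

\begin{definition}
A coupling function is a \emph{perfect simulation scheme} if, almost surely,
there is $r<0$ such that $X_0^{r,\mathbf w}$ does not depend on $\mathbf w$.
\end{definition}

This is coupling from the past \cite{PW}, in the form used for infinite memory
since \cite{CFF}. For the wide notion, a \emph{partial code} of radius $r$ for
$\mathbf X$ is a process $Y_t=\phi(U_{t-r},\ldots,U_{t+r})$ with values in
$G\cup\{*\}$ such that $Y_t\in\{X_t,*\}$ a.s. The star means ``undecided''.

\begin{definition}\label{finitary}
A law $\mu$ is \emph{finitary} if, for some i.i.d.\ sequence $(U_t)$, there are
a process $\mathbf X$ with law $\mu$ and partial codes $\mathbf Y^r$ of radius
$r$ for $\mathbf X$ such that $\tau(r)=P(Y_0^r=*)$ tends to $0$ as
$r\to\infty$.
\end{definition}

We can and will assume that a site decided at radius $r$ stays decided at all
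larger radii. Then $\tau$ is the tail of the \emph{coding radius} at the origin.
Definition \ref{finitary} allows block updates, auxiliary randomness and
looking into the future, provided all sites are treated alike. A perfect
simulation scheme implies uniqueness and makes the compatible law finitary, as
one sees by taking a compatible process as boundary condition. Probabilities
are understood to be completed, so that the coalescence events are measurable.

Perfect simulation is a standard way to prove uniqueness, and its range has
been widened repeatedly, see e.g.\ \cite{CFF,Gallo,DP12}. In two important
classes it reaches the whole uniqueness regime. De Santis and Piccioni
\cite{DP15} characterize uniqueness for imitation kernels by irreducibility and
aperiodicity, and give an exact sampling algorithm whenever it holds. Gallo and
Takahashi \cite{GT} prove that, for attractive regular kernels, uniqueness is
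equivalent to coupling from the past, to finitary coding and to exponential
concentration. A parallel result for the Ising model is due to van den Berg and
Steif \cite{BS}. One is led to ask for the corresponding criterion for all
regular kernels.

Such a criterion must exclude some ergodic-theoretic defects. A unique
stationary law need not be mixing \cite{BCJO}, and a law with a continuous
kernel can be a $K$-process without being Bernoulli \cite{Kalikow}. Among
Bernoulli processes, the standard obstruction is that of Marton and Shields
\cite{MS}. They show that a finitary law $\mu$ has the \emph{blowing-up
property}: for each $\varepsilon>0$ there is $\delta>0$ such that, for large
$\ell$, every subset of $G^\ell$ of measure at least $e^{-\delta\ell}$ has a
Hamming neighbourhood of radius $\varepsilon\ell$ with measure at least
$1-\varepsilon$. Recent work on finitary coding likewise relies on exponential
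bounds for atypical events \cite{CGT,Spinka,Steif}. We know of no earlier
regular kernel whose unique compatible law is Bernoulli but not finitary.

The main result of this paper (Theorem \ref{main}) is that such kernels exist,
and that the desired criterion does not. We construct a continuous family of
regular kernels $p_\pi$ on sixteen letters, indexed by the countable rooted
trees $\pi$. Each has a unique compatible law, which is Bernoulli and has the
blowing-up property. Each has coupling functions that coalesce with probability
arbitrarily close to one. Nevertheless, $p_\pi$ has a perfect simulation scheme
only if $\pi$ has an infinite branch, and in the opposite case its law is not
even finitary. The trees with an infinite branch do not form a Borel set, so no
Borel condition can separate the two cases. The variations of all the $p_\pi$
lie in $\ell^q$ for every $q>2$. The phenomenon therefore appears immediately
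outside the square-summable class of Johansson and \"Oberg \cite{JO}, about
which we make no claim.

The mechanism is as follows. Binary words are handed down a hierarchy of time
scales through weak biases. At certain scales the word is hashed and added to a
fresh random \emph{key}, which makes it independent of everything above. A
simulation can exploit this by drawing the word first and adjusting the key
later. To do so it must recognize, in finite time, which sites belong to the
keys it intends to adjust. The key at level $k$ occupies a rigid pattern made
of copies of the pattern of the parent of $k$ in the tree. Along a branch the
patterns are nested, and recognition is possible. Without a branch, any
finitary coding must settle nearly all the key bits of all high levels within
one fixed radius. This will let us climb the hierarchy from below, until two
independent parts of the source almost determine the same random word.

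The hierarchy of markers and weak biases follows the tradition of Bramson and
Kalikow \cite{BK} and of Berger, Hoffman and Sidoravicius \cite{BHS}. The
climbing step is an elementary form of the list decoding of Reed--Solomon
codes, see \cite{Sudan}. Reductions from trees are the usual way to prove that
a property is not Borel; a prominent example in ergodic theory is \cite{FRW}.

The kernels are defined in Section \ref{seckernel}, where we also check that
words are transmitted reliably. Section \ref{secunique} introduces a family of
coupling functions and deduces uniqueness and the ergodic properties (Theorem
\ref{unique}). In Section \ref{secbranch} an infinite branch is turned into a
perfect simulation algorithm (Theorem \ref{branch}). The converse, which is the
core of the paper, is proved in Section \ref{secmain}. Finally, Section
\ref{seccomp} exhibits a computable kernel that has a perfect simulation
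scheme, although no scheme for it has a computable bound on its running time.

\section{Trees and transition kernels}\label{seckernel}

Let $\Pi$ be the set of maps $\pi:\mathbb N_+\to\mathbb N$ with $\pi(k)<k$. It
is compact in the product topology. We regard $\pi(k)$ as the parent of $k$ in
a tree with root $0$, and call $k,\pi(k),\pi(\pi(k)),\ldots,0$ the
\emph{ancestors} of $k$. An \emph{infinite branch} is a sequence
$k_1<k_2<\cdots$ with $\pi(k_1)=0$ and $\pi(k_{d+1})=k_d$. All intervals of
times are intervals of integers.

The following constants do not depend on the tree. Put $m_0=1$, $\Delta_0=16$
and, for $k,n\geq1$,
$$
n_k=32^k,\qquad m_k=128\,n_k^2,\qquad \Delta_k=4m_k\Delta_{k-1},\qquad
L_n=2^{n^2}.
$$
Thus $m_{k+1}=Nm_k$ for $k\ge1$, with $N=1024$. Also $L_{n_k}=2^{m_k/128}$,
$\log_2\Delta_k=5k^2+14k+4$ and $n_k\leq2\Delta_{k-1}$.

Fix $\pi\in\Pi$. Define \emph{key patterns} $F_k$ and \emph{header patterns}
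$H_k$ by $F_0=\{0\}$, $H_0=\emptyset$ and
$$
F_k=\bigcup_{i=1}^{m_k/m_{\pi(k)}}\big(2i\Delta_{k-1}+F_{\pi(k)}\big),\qquad
H_k=[0,n_k)\cup\bigcup_{i=1}^{m_k/m_{\pi(k)}}\big(2i\Delta_{k-1}+H_{\pi(k)}\big).
$$
Induction on $k\geq1$ gives two properties.
\begin{itemize}
\item[(P1)] We have $|F_k|=m_k$, $F_k\subset[2\Delta_{k-1},\Delta_k)$ and
$H_k\subset[0,\Delta_k)$. Moreover $|H_k|/m_k\leq\sum_{j\ge1} n_j/m_j$, so that
$|H_k|\leq n_k^2/31$.
\item[(P2)] If $j$ is an ancestor of $k$, then $F_k$ is a disjoint union of
$m_k/m_j$ translates $\sigma+F_j$, and $\sigma+H_j\subset H_k$ for each of them.
If $u\neq0$ is an ancestor of $k$ with $\pi(u)=j$, these translates are at
mutual distance greater than $\Delta_{u-1}$.
\end{itemize}
Set $b_k=n_k^2-n_k-|H_k|-1$, so that $n_k^2/2\leq b_k<n_k^2$.

The alphabet is $G=\{0,1\}^4$, and we write $X_t=(A_t,B_t,K_t,S_t)$. The first
two coordinates carry markers, the third carries keys and the fourth carries
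signals. The objects below are defined for every sequence in $G^{\mathbb Z}$
and commute with shifts. Let $\lambda_t\in\mathbb N\cup\{\infty\}$ be the length
of the run of ones in $B$ that ends at time $t-1$.

\begin{definition}
Let $k\geq1$. If $\lambda_t=b_k$, the pair $(k,t)$ \emph{reserves} the sites of
$t+F_k$. It \emph{owns} such a site if no other pair $(k',t')$ with $k'\leq k$
reserves it. The time $t$ is a \emph{node of level $k$} if $\lambda_t=b_k$, if
$A\equiv1$ on $t+H_k$, and if $(k,t)$ owns all but at most $m_k/128$ sites of
$t+F_k$. The \emph{current node} of level $k$ at time $s$ is the latest such
node in $[s-L_{n_k},s-\Delta_k]$, when there is one.
\end{definition}

A site has at most one owner, which is determined by the values of $B$ before
that site. Whether $t$ is a node of level $k$ is determined by $A$ and $B$ on
$[t-2\Delta_k,t+\Delta_k)$.

Signals are organized in \emph{channels} $n>n_1$. Channel $n$ carries words of
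length $m(n)$, where $m(n)=m_k$ for $n_{k-1}<n\leq n_k$. This length is a power
of two, and $m(n)\leq2^{17}n^2\leq2^{n-1}$. For $0\leq j<m(n)$, the time $t$ is
an \emph{$(n,j)$-slot} if $\lambda_t=n$ and the $\log_2m(n)$ values of $A$
just before $t$ are the binary digits of $j$. The \emph{received word}
$\hat W^n(t)\in\{0,1\}^{m(n)}$ has $j$-th bit equal to $1$ exactly when more
than half of the $(n,j)$-slots $s\in[t-L_{n-1},t)$ have $S_s=1$.

Identify $\{0,1\}^{m_k}$ with the field $\mathbb F_k$ of $2^{m_k}$ elements, and
$\{0,1\}^{m_{k+1}}=\mathbb F_k^N$ with the polynomials over $\mathbb F_k$ of
degree less than $N$. We index the $m_k$ bits by the elements of $F_k$ in
increasing order, when convenient. The \emph{seed} and the \emph{mask} of a
pair $(k,t)$ are
\begin{equation}\label{mask}
\xi(k,t)=(A_{t-\Delta_k+h})_{h\in F_k},\qquad
c(k,t)=Q\big(\xi(k,t)\big),\quad\text{where }Q=\hat W^{n_k+1}(t).
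\end{equation}
Both depend only on symbols before $t$. The \emph{word} of a node $t$ of level
$k$ has, for $h\in F_k$, the bit
\begin{equation}\label{word}
K_{t+h}\oplus c_h(k,t)\quad\text{if $(k,t)$ owns $t+h$},\qquad 0\quad\text{otherwise}.
\end{equation}
Let $V_k(s)$ be the word of the current node of level $k$ at time $s$, or the
zero word if there is no current node. The \emph{word sent} in channel $n$ is
$$
W^n(t)=V_k(t)\quad\text{if }n=n_k,\qquad W^n(t)=\hat W^{n+1}(t)\quad\text{otherwise}.
$$
So most channels merely repeat what they receive from the next one. The word
$W^n(t)$ depends only on the symbols in $[t-3L_n,t)$.

\begin{definition}
Under the kernel $p_\pi$, the four coordinates of $X_t$ are conditionally
independent given the past, and $A_t,B_t,K_t$ are fair bits. If $t$ is an
$(n,j)$-slot, then $S_t$ equals the $j$-th bit of $W^n(t)$ with probability
$\frac12+\varepsilon_n$, where $\varepsilon_n=2^{4n}L_n^{-1/2}$. Otherwise $S_t$
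is a fair bit.
\end{definition}

\begin{proposition}\label{regular}
The map $\pi\mapsto p_\pi$ is continuous in the supremum norm. Moreover
$p_\pi\geq1/32$ and, with an absolute constant $C$,
$$
\var_d(p_\pi)\leq C\,d^{-1/2}\,2^{4\sqrt{\log_2d}},\qquad d\geq1.
$$
\end{proposition}

\begin{proof}
For $n>n_1$ the numbers $\varepsilon_n$ decrease and are less than $1/4$, which
gives the lower bound. Suppose that two pasts share their last $d$ symbols,
where $3L_{n-1}\leq d<3L_n$ and $n>n_1$. If $\lambda<n$ for one of them, they
give the same law to the next symbol. Otherwise both biases are at most
$\varepsilon_n$. Hence $\var_d\leq2\varepsilon_n\leq4d^{-1/2}2^{4n}$, and
$n\leq1+\sqrt{\log_2d}$. Finally, if two trees agree on $\{1,\ldots,k\}$, they
define the same $W^n$ for $n<n_{k+1}$. Their kernels then differ by at most
$2\varepsilon_{n_{k+1}}$.
\end{proof}

In the rest of this section $\mathbf X$ is any process compatible with $p_\pi$.
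In particular, all the $A_t$ and $B_t$ are independent fair bits.

\begin{lemma}\label{nodes}
A given time is a node of level $k$ with probability at most
$2^{n_k}/L_{n_k}$. An interval with at least $L_{n_k}/2$ points contains no node
of level $k$ with probability at most $\exp(-2^{n_k}/(12\Delta_k))$.
\end{lemma}

\begin{proof}
The first two requirements on a node have joint probability
$2^{-b_k-1-|H_k|}=2^{n_k}/L_{n_k}$. Condition on them, and let $s\in t+F_k$. For
$t'\neq t$, the events $\{\lambda_t=b_k\}$ and $\{\lambda_{t'}=b_k\}$ are either
disjoint or independent. If $k'<k$ and $s\in t'+F_{k'}$, then
$t'>t+\Delta_{k-1}>t+b_{k'}$ by (P1), so $\{\lambda_{t'}=b_{k'}\}$ is
independent of the conditioning. Hence $(k,t)$ fails to own $s$ with
conditional probability at most $\sum_{k'\geq1}m_{k'}2^{-b_{k'}}<1/256$. By
Markov's inequality, $t$ is a node with conditional probability at least $1/2$.
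The second statement follows, because times spaced by $3\Delta_k$ are nodes
independently.
\end{proof}

The next lemma says that the word of a node reaches the level below it.

\begin{lemma}\label{transmit}
Let $M_k=L_{n_{k+1}-1}$. There is a summable sequence $(\gamma_k)$ such that,
for every $k\geq1$ and $s\in\mathbb Z$, the following holds with probability at
least $1-\gamma_k$. There is a current node of level $k+1$ at time $s$, and
$$
\hat W^{n_k+1}(t)=V_{k+1}(t)=V_{k+1}(s)\qquad\text{whenever }|t-s|\leq M_k .
$$
\end{lemma}

\begin{proof}
Fix $n,j,t$. For an $(n,j)$-slot $u\in[t-L_{n-1},t)$, put $\zeta_u=1$ if $S_u$
equals the $j$-th bit of $W^n(u)$, and $\zeta_u=-1$ otherwise. Say that
$(n,j,t)$ is \emph{misread} if the sum of these $\zeta_u$ is at most $0$.

A given time is an $(n,j)$-slot with probability at least $2^{-2n}$, and these
events are independent for times spaced by $n+1$. Let $\nu=2^{-3n}L_{n-1}$. By
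Chernoff's bound, the window contains fewer than $\nu$ slots with probability
at most $e^{-\nu/4}$. Next let
$\theta=\sqrt{(1-2\varepsilon_n)/(1+2\varepsilon_n)}$. Being a slot is
determined by the past, and at a slot the conditional mean of
$\theta^{\zeta_u}$ is $\sqrt{1-4\varepsilon_n^2}\leq e^{-2\varepsilon_n^2}$. So
the product of $\theta^{\zeta_u}e^{2\varepsilon_n^2}$ over the slots of the
window has mean at most $1$. A misreading with at least $\nu$ slots makes this
product at least $e^{2\varepsilon_n^2\nu}$. Since
$\varepsilon_n^2\nu=2^{3n+1}$ and $\nu/4\ge 2^{3n}$, we get
\begin{equation}\label{misread}
P\big((n,j,t)\text{ is misread}\big)\leq2\exp(-2^{3n}).
\end{equation}

Write $M=M_k$, $\Delta=\Delta_{k+1}$ and $J=[s-3M,s+M]$. Consider three events.
\begin{enumerate}
\item There is a node of level $k+1$ in $[s+M-L_{n_{k+1}},\,s-3M-\Delta]$.
\item There is none in $(s-3M-\Delta,\,s+M-\Delta]$.
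\item No $(n,j,t)$ with $n_k<n\leq n_{k+1}$ and $t\in J$ is misread.
\end{enumerate}
By Lemma \ref{nodes} and \eqref{misread}, the probability that one of them
fails is at most
$$
\gamma_k=\exp\big(-2^{n_{k+1}}/(12\Delta)\big)+2^{3-n_{k+1}}
+10\,n_{k+1}m_{k+1}M\exp(-2^{3n_k}).
$$
This is summable, because $M\leq2^{1024n_k^2}$.

If the first two events occur, the same node is current throughout $J$, so
$W^{n_{k+1}}$ is constant on $J$. By the third event, whenever $W^n$ is constant
on a subinterval of $J$, the word $\hat W^n$ has the same value on that
subinterval with its first $L_{n-1}$ points removed. Apply this for
$n=n_{k+1},\ldots,n_k+1$. The total number of points removed is at most $2M$.
\end{proof}

\section{Coupling functions and uniqueness}\label{secunique}

Let $U_t=(\alpha_t,\beta_t,\kappa_t,\upsilon_t)$ consist of three fair bits and
a uniform variable on $[0,1)$, all independent. We define one coupling function
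for each set of levels $I\subset\mathbb N_+$. It draws the words of the levels
in $I$ first and adjusts their keys afterwards.

For $j\geq1$, let $E_j(s)$ be the event that $A\equiv1$ on $s-h+[0,n_j)$ for
some $h\in F_j$. It depends only on symbols before $s$, since
$h\geq2\Delta_{j-1}\geq n_j$. For independent fair bits,
\begin{equation}\label{header}
P(E_j(s))\leq m_j2^{-n_j}.
\end{equation}
Call a site $s$ \emph{active} if it has an owner $(k,t)$ with $k\in I$, and
$E_j(s)$ holds for every ancestor $j\neq0$ of $k$. In that case put
$z_s=c_{s-t}(k,t)$, and otherwise put $z_s=0$. Let $q_s$ be the probability
that $p_\pi$ gives to $S_s=1$. Both $z_s$ and $q_s$ are functions of the symbols
before $s$. Therefore
$$
A_s=\alpha_s,\qquad B_s=\beta_s,\qquad K_s=\kappa_s\oplus z_s,\qquad
S_s=\mathbf 1\{\upsilon_s<q_s\}
$$
defines a coupling function $f_I$ for $p_\pi$.

Every compatible process can be realized so that \eqref{rec} holds with $f_I$ at
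all times. Indeed, solve the first three equations for
$\alpha_s,\beta_s,\kappa_s$. Using independent auxiliary variables, draw
$\upsilon_s$ uniformly from $[0,q_s)$ if $S_s=1$, and from $[q_s,1)$ otherwise.
Then $U_s$ has the required law and is independent of $(X_t,U_t)_{t<s}$.

Call a quantity attached to time $s$ \emph{local} if there are $R$ and a
measurable map $\psi$, both independent of $s$, such that the quantity equals
$\psi(U_{s-R},\ldots,U_s)$ for every sequence that satisfies \eqref{rec} at the
times $s-R,\ldots,s$.

\begin{lemma}\label{local}
Use the coupling function $f_I$, and let $k\in I$. Then $V_k$ is local, and the
word of a node $t$ of level $k$ has the bit $\kappa_{t+h}$ at each owned site
$t+h$. The words $W^n$ and $\hat W^n$ with $n_1<n\leq n_k$ are local, and so are
the masks $c(j,\cdot)$ with $1\leq j<k$.
\end{lemma}

\begin{proof}
Slots, nodes, owners and seeds of a given channel or level depend on finitely
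many values of $A=\alpha$ and $B=\beta$, so they are local. By (P2), a site $s$
owned by a node of level $j$ satisfies $E_i(s)$ for every ancestor $i\neq0$ of
$j$. It is therefore active if and only if $j\in I$. The corresponding bit
\eqref{word} is $\kappa_s$ if $j\in I$, and it is the sum of $\kappa_s$ and a
bit of the mask if $j\notin I$. This proves the statements about level $k$.

We continue by downward induction on $n$. If $W^n$ is local, then so is
$S_s\mathbf 1\{\lambda_s=n\}$, and hence so is $\hat W^n$. If $n-1$ is not one of
the $n_j$, then $W^{n-1}=\hat W^n$. If $n-1=n_j$, then $c(j,\cdot)$ is local by
\eqref{mask}, and $V_j$ is local by the first paragraph.
\end{proof}

\begin{theorem}\label{unique}
For every $\pi\in\Pi$ the following statements hold.
\begin{enumerate}
\item For each $\varepsilon>0$ there are a coupling function and $r<0$ such
that, with probability at least $1-\varepsilon$, the symbol
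$X_0^{r,\mathbf w}$ does not depend on $\mathbf w$.
\item The set $\mathcal G(p_\pi)$ has a single element $\mu_\pi$, and
$\pi\mapsto\mu_\pi$ is weakly continuous.
\item The law $\mu_\pi$ is isomorphic to a Bernoulli shift and has the
blowing-up property.
\end{enumerate}
\end{theorem}

\begin{proof}
For 1., take $I=\{k\}$. Consider the local event that $\lambda_0\leq n_k$ and
that no pair of level $k$ reserves the site $0$. On this event $K_0=\kappa_0$,
and $S_0$ equals a local quantity by Lemma \ref{local}. The event fails with
probability at most $2^{-n_k}+m_k2^{-b_k}$, which tends to $0$.

For 2., apply 1.\ at each site of a finite window. It shows that the laws of
$\mathbf X^{r,\mathbf w}$ on the window approach one another as $r\to-\infty$,
uniformly in $\mathbf w$. Every compatible law is a mixture of them, which
gives uniqueness. If $\pi_i\to\pi$, then $p_{\pi_i}\to p_\pi$ uniformly, so
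every weak limit point of $\mu_{\pi_i}$ is compatible with $p_\pi$.

For 3., first realize $\mu_\pi$ with $I=\mathbb N_+$. All words and masks are
then local, and activity is determined by $(\alpha,\beta)$. So $X_s$ is a.s.\ a
fixed function of $(U_t)_{t\leq s}$. By Ornstein's theorem \cite{Ornstein}, a
factor of an i.i.d.\ process is isomorphic to a Bernoulli shift.

Next fix $\varepsilon>0$. The proof of 1.\ gives a partial code $\mathbf Y$ for
a process $\mathbf X$ with law $\mu_\pi$, with $P(Y_0=*)\leq\varepsilon/4$. Let
$\mathcal B\subset G^\ell$. Let $D_*$ be the number of stars in
$(Y_1,\ldots,Y_\ell)$, and let $D$ be the Hamming distance from this string to
$\mathcal B$, where a star counts as a mismatch. Changing one $U_t$ changes
$D$ and $D_*$ by a bounded amount. By McDiarmid's inequality \cite{McD} there
is $a>0$, independent of $\ell$ and $\mathcal B$, with the following property:
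each of $D,D_*$ deviates from its mean by $\varepsilon\ell/4$ in a given
direction with probability at most $e^{-a\ell}$.

Suppose that $\mu_\pi(\mathcal B)\geq e^{-a\ell/2}$ and that $\ell$ is large.
When $(X_1,\ldots,X_\ell)\in\mathcal B$ we have $D\le D_*$. Hence
$P(D\leq\varepsilon\ell/2)\geq e^{-a\ell/2}-e^{-a\ell}>e^{-a\ell}$. This forces
$ED\leq3\varepsilon\ell/4$, and so $P(D>\varepsilon\ell)\leq e^{-a\ell}$. The
distance from $(X_1,\ldots,X_\ell)$ to $\mathcal B$ is at most $D$, which
completes the proof.
\end{proof}

We record one more consequence of Lemma \ref{local}. With $I=\{k\}$, and given
$A$ and $B$, the owned bits of a node of level $k$ are independent and fair.
Thus, under $\mu_\pi$ and for every word $v$,
\begin{equation}\label{spread}
P\big(\text{there is a current node of level $k$ at time $0$, and }V_k(0)=v\big)
\leq2^{-127m_k/128}.
\end{equation}

\section{Perfect simulation along a branch}\label{secbranch}

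To obtain coalescence with probability one we adjust the keys of infinitely
many levels. The difficulty is to certify, after finitely many steps, that a
site is not active at any of them. Along a branch, a single missing header is
such a certificate.

\begin{theorem}\label{branch}
Let $I=\{k_1<k_2<\cdots\}$ be an infinite branch of $\pi$. Then $f_I$ is a
perfect simulation scheme for $p_\pi$. The common value of
$X_0^{r,\mathbf w}$ is returned by the following procedure.

\medskip
{\bf Simulation Algorithm}
\begin{itemize}
\item[1.] Reading $(\alpha_t,\beta_t)$ backwards from time $-1$, find the least
$d$ such that $\lambda_0\leq n_{k_d}$ and $E_{k_d}(0)$ fails.
\item[2.] In a sufficiently long finite window of the past, locate the nodes of
level $k_d$ and read their words from the $\kappa_t$.
\item[3.] For $n=n_{k_d},\ldots,n_1+1$, use $W^n$ and the $\upsilon_t$ to
generate the signals of channel $n$. Compute $\hat W^n$, and from it the words
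and masks immediately below.
\item[4.] Compute $z_0$ and $q_0$, and return
$(\alpha_0,\beta_0,\kappa_0\oplus z_0,\mathbf 1\{\upsilon_0<q_0\})$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Omega_d$ be the local event that $\lambda_0\leq n_{k_d}$ and $E_{k_d}(0)$
fails. By \eqref{header}, its complement has probability at most
$(1+m_{k_d})2^{-n_{k_d}}$, which tends to $0$. So Step 1 ends almost surely.

Since $k_d$ is an ancestor of every $k_{d'}$ with $d'\geq d$, on $\Omega_d$ the
site $0$ can be active only through an owner of level $k_1,\ldots,k_{d-1}$.
Whether this happens is a local event. By Lemma \ref{local}, applied with
$k=k_d$, the masks of these levels and the words $W^n$ with $n\leq n_{k_d}$ are
local. Hence on $\Omega_d$ both $z_0$ and $q_0$ equal local quantities. It
follows that $X_0^{r,\mathbf w}$ does not depend on $\mathbf w$ once $r$ is
below a constant depending on $k_d$. Steps 2 and 3 carry out the induction in
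the proof of Lemma \ref{local}, and so they compute this value.
\end{proof}

\section{Main results}\label{secmain}

We now prove the converse. Suppose that $\mu_\pi$ is finitary, and let
$\mathbf X$, $\mathbf Y^r$ and $\tau$ be as in Definition \ref{finitary}. The
i.i.d.\ source is now arbitrary and has nothing to do with that of Section
\ref{secunique}.

For each $j\in\mathbb N$ choose an integer $r_j$ with
\begin{equation}\label{rj}
m_j\,\tau(r_j)\leq2^{-256m_j}.
\end{equation}
Call a vertex $u\geq1$ \emph{near} if $\Delta_{u-1}<2r_{\pi(u)}$. Let
$\mathcal T$ be the subtree formed by the vertices whose nonzero ancestors are
all near. Every vertex has finitely many children in $\mathcal T$, and our aim
is to show that $\mathcal T$ is infinite. The first step is that keys outside
$\mathcal T$ are almost entirely decided at a fixed radius.

\begin{lemma}\label{stars}
Suppose that $\mathcal T$ is finite, that $r\geq\max_{j\in\mathcal T}r_j$ and
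that $k\notin\mathcal T$. Then, for every $t$, the code $\mathbf Y=\mathbf Y^r$
satisfies
\begin{equation}\label{fewstars}
P\big(\mathbf Y\text{ has more than }m_k/128\text{ stars on }t+F_k\big)\leq2^{-m_k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be the smallest nonzero ancestor of $k$ that is not near, and let
$j=\pi(u)\in\mathcal T$. By (P2), the set $t+F_k$ is a union of $\nu=m_k/m_j$
translates of $F_j$, at mutual distance greater than $2r_j$. Call a translate
bad if $\mathbf Y^{r_j}$ has a star on it. The translates are bad independently,
each with probability at most $2^{-256m_j}$ by \eqref{rj}. Every star of
$\mathbf Y$ is a star of $\mathbf Y^{r_j}$, so the event in \eqref{fewstars}
requires more than $\nu/128$ bad translates. Its probability is at most
$2^\nu2^{-2m_j\nu}\leq2^{-m_k}$.
\end{proof}

Fix a partial code $\mathbf Y$ for $\mathbf X$. A \emph{list of level $k$} and
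\emph{reach} $\rho$ is a family of sets $\mathcal L(s)\subset\{0,1\}^{m_k}$ with
at most $2^{m_k/16}$ elements each, where $\mathcal L(s)$ is a fixed function of
$(Y_{s-\rho},\ldots,Y_{s+\rho})$. Its \emph{error} is
$P(V_k(0)\notin\mathcal L(0))$. Put $T_k=2^{m_k/2}$, and note that
$3L_{n_k}\leq T_k$, $2T_k\leq T_{k+1}$ and $5T_k\leq M_k$. The next lemma
passes from one level to the next with a summable loss.

\begin{lemma}\label{climb}
There is a summable sequence $(\delta_k)$, independent of $\mathbf Y$, with the
following property. Suppose that $\mathbf Y$ satisfies \eqref{fewstars} at level
$k$, and that there is a list of level $k$ with reach $T_k$ and error $e$. Then
there is a list of level $k+1$ with reach $2T_k$ and error at most
$(1+\delta_k)e+\delta_k$.
\end{lemma}

\begin{proof}
Write $m=m_k$, $L=L_{n_k}=2^{m/128}$ and $T=T_k$, and let $\mathcal L$ be the
given list. When we read a coordinate of $\mathbf Y$, a star is read as $0$.

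\emph{The new list.} Let $\mathcal P(s)$ be the set of points
$(\xi,c)\in\mathbb F_k^2$ for which there are $t\in[s-L,s-\Delta_k]$ and
$v\in\mathcal L(s)$ such that
\begin{itemize}
\item $\xi$ is within Hamming distance $m/64$ of the $A$-coordinates of
$\mathbf Y$ on $t-\Delta_k+F_k$;
\item $c\oplus v$ is within Hamming distance $m/64$ of the $K$-coordinates of
$\mathbf Y$ on $t+F_k$.
\end{itemize}
The binary entropy of $1/64$ is less than $1/8$, so a Hamming ball of radius
$m/64$ has at most $2^{m/8}$ points. Hence
$$
|\mathcal P(s)|\leq2^{m/128}\,2^{m/16}\,2^{m/8}\,2^{m/8}\leq2^{m/3}.
$$
The union $\mathcal P^*(s)$ of the sets $\mathcal P(s')$, $s'\in[s,s+T)$,
therefore has at most $2^{5m/6}$ points. Put $a=2^{15m/32}$. Let
$\mathcal L'(s)$ be the set of polynomials over $\mathbb F_k$, of degree less
than $N$, whose graph contains at least $a$ points of $\mathcal P^*(s)$. It is
a function of $\mathbf Y$ on $[s-2T,s+2T]$.

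Two distinct graphs share fewer than $N$ points. If $\mathcal L'(s)$ contained
$J=2^{3m/8}$ polynomials, inclusion and exclusion would give
$$
|\mathcal P^*(s)|\geq Ja-J^2N=2^{27m/32}-2^{3m/4+10}>2^{5m/6},
$$
which is impossible. So $|\mathcal L'(s)|<2^{3m/8}\leq2^{m_{k+1}/16}$, and
$\mathcal L'$ is a list of level $k+1$.

\emph{Good times.} Call a time $s$ \emph{good} if
\begin{enumerate}
\item there is a current node $t$ of level $k$ at time $s$;
\item $V_k(s)\in\mathcal L(s)$;
\item $\mathbf Y$ has at most $m/128$ stars on each of $t+F_k$ and
$t-\Delta_k+F_k$;
\item $\xi(k,t)\neq\xi(k,t')$ whenever $0<|t-t'|\leq2T$.
\end{enumerate}
By \eqref{word}, the word $c(k,t)\oplus V_k(s)$ agrees with the key on all
owned sites, that is, on all but $m/128$ sites. Hence at a good time
\begin{equation}\label{point}
\big(\xi(k,t),c(k,t)\big)\in\mathcal P(s).
\end{equation}

For fixed $t<t'$, the two seeds coincide with probability $2^{-m}$. To see
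this, compare their bits from left to right: each comparison involves a value
of $A$ that is later than all those used before. We now use Lemma \ref{nodes},
\eqref{fewstars} and a union bound over the at most $L$ possible values of $t$.
They show that a given time fails to be good with probability at most
$e+\gamma_k'$, where
$$
\gamma_k'=\exp\big(-2^{n_k}/(12\Delta_k)\big)+2L\,2^{-m}+4LT\,2^{-m}.
$$
This sequence is summable.

\emph{The error.} Let $\eta_k=aL/T=2^{-3m/128}$. By Markov's inequality, applied
to the number of times that are not good, the interval $[0,T)$ contains fewer
than $\eta_kT$ good times with probability at most $(e+\gamma_k')/(1-\eta_k)$.

Suppose that it contains at least $\eta_kT$ good times, and that the event of
Lemma \ref{transmit} occurs at $s=0$. A node is current for at most $L$ times,
so the good times involve at least $a$ different nodes. These lie in $[-L,T)$,
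and their seeds are distinct by 4. For each such node $t$ we have
$\hat W^{n_k+1}(t)=V_{k+1}(0)$. By \eqref{mask}, the point \eqref{point} then
lies on the graph of the polynomial $V_{k+1}(0)$. Thus
$V_{k+1}(0)\in\mathcal L'(0)$. The error of $\mathcal L'$ is at most
$(e+\gamma_k')/(1-\eta_k)+\gamma_k$, and the statement follows with
$\delta_k=2\eta_k+2\gamma_k'+\gamma_k$.
\end{proof}

\begin{proposition}\label{infinite}
For every finitary coding of $\mu_\pi$ and every choice of the $r_j$ in
\eqref{rj}, the tree $\mathcal T$ is infinite.
\end{proposition}

\begin{proof}
Suppose that $\mathcal T$ is finite. Choose $k_0>\max\mathcal T+1$ so large that
$\sum_{k\geq k_0}\delta_k\leq1/100$. Then choose
$r\geq\max_{j\in\mathcal T}r_j$ such that $3L_{n_{k_0}}\tau(r)\leq1/100$, and put
$\mathbf Y=\mathbf Y^r$. This code stays fixed for the rest of the proof.

If $\mathbf Y$ has no star on $[s-3L_{n_{k_0}},s)$, it determines $V_{k_0}(s)$.
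Take this single word as the list at $s$, and take the empty set otherwise.
This is a list of level $k_0$ with reach $T_{k_0}$ and error at most $1/100$. By
Lemmas \ref{stars} and \ref{climb}, for every $k\geq k_0$ there is a list
$\mathcal L$ of level $k+1$ with reach $2T_k$ and error at most $1/10$.

Let $k$ be large, so that $T_k>2r$, and write $m=m_{k+1}$. The sets
$\mathcal L(0)$ and $\mathcal L(5T_k)$ have the same law. They are independent,
because they depend on disjoint parts of the source. By Lemma \ref{transmit},
with probability at least $1-\gamma_k-2/10\geq1/2$ there is a current node of
level $k+1$ at time $0$ and
\begin{equation}\label{both}
V_{k+1}(0)\in\mathcal L(0)\cap\mathcal L(5T_k).
\end{equation}

Put $x_v=P(v\in\mathcal L(0))$, so that $\sum_vx_v\leq2^{m/16}$. At most
$2^{9m/16}$ words have $x_v>2^{-m/2}$. By \eqref{spread}, the probability that
there is a current node with one of these words is at most
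$2^{9m/16-127m/128}$. The probability that some other word belongs to both sets
in \eqref{both} is at most
$$
\sum_{v:\,x_v\leq2^{-m/2}}x_v^2\leq2^{m/16-m/2}.
$$
Both bounds tend to $0$ as $k\to\infty$, which is a contradiction.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
The map $\pi\mapsto p_\pi$ is a continuous family of regular kernels on sixteen
letters, with $\var_d(p_\pi)\leq d^{-1/2+o(1)}$ uniformly in $\pi$. Each $p_\pi$
has a unique compatible law $\mu_\pi$, which is Bernoulli and has the
blowing-up property. The following are equivalent:
\begin{itemize}
\item[(a)] the tree $\pi$ has an infinite branch;
\item[(b)] the kernel $p_\pi$ has a perfect simulation scheme;
\item[(c)] the law $\mu_\pi$ is finitary.
\end{itemize}
\end{theorem}

\begin{proof}
The first statements are Proposition \ref{regular} and Theorem \ref{unique}.
Theorem \ref{branch} shows that (a) implies (b), and (b) always implies (c). If
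(c) holds, then $\mathcal T$ is finitely branching, and it is infinite by
Proposition \ref{infinite}. By K\"onig's lemma it has an infinite branch.
\end{proof}

The simplest tree already gives a new example. Taking $\pi\equiv0$, we obtain
the following.

\begin{corollary}
There is a regular kernel, with variations in $\ell^q$ for every $q>2$, whose
unique compatible law is Bernoulli and has the blowing-up property but is not
finitary. The supremum of the coalescence probability over all its coupling
functions is one, and it is not attained.
\end{corollary}

To use the whole family, recall that a \emph{tree on $\mathbb N$} is a nonempty
set of finite sequences of integers that is closed under taking initial
segments. The trees on $\mathbb N$ with an infinite branch form a complete
analytic set, and in particular not a Borel set \cite[Theorem 27.1]{Kechris}.

Enumerate the finite sequences computably as $v_0=\emptyset,v_1,v_2,\ldots$,
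each after its proper initial segments. Let $\mathcal S$ be a tree on
$\mathbb N$ and $k\geq1$. If $v_k\in\mathcal S$, let $\pi_{\mathcal S}(k)$ be
the index of the sequence obtained from $v_k$ by deleting its last entry.
Otherwise let $\pi_{\mathcal S}(k)=0$; such a vertex has no children. The map
$\mathcal S\mapsto\pi_{\mathcal S}$ is continuous, and the infinite branches of
$\mathcal S$ correspond to those of $\pi_{\mathcal S}$.

\begin{corollary}\label{borel}
Equip the regular kernels on sixteen letters with the supremum norm. Let
$\mathcal C$ be any set of them which contains every kernel with a perfect
simulation scheme, and whose members all have a finitary compatible law. Then
$\mathcal C$ is not Borel.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the inverse image of $\mathcal C$ under the continuous
map $\mathcal S\mapsto p_{\pi_{\mathcal S}}$ is the set of trees on $\mathbb N$
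with an infinite branch.
\end{proof}

Since $\pi\mapsto\mu_\pi$ is continuous as well, the same argument applies to
conditions that involve both the kernel and its law. So every Borel sufficient
condition for perfect simulation misses some $p_\pi$ that has a scheme. Every
Borel necessary condition is satisfied by some $p_\pi$ whose law is not
finitary. This covers any condition expressed by countably many inequalities
and limits in the transition probabilities or the finite-dimensional
distributions. Uniqueness itself is such a condition: it says that on each
finite window the effect of the boundary condition tends to zero. The criteria
of \cite{DP15} and \cite{GT} therefore have no counterpart for general regular
kernels.

\section{A result with $p$ computable}\label{seccomp}

Proposition \ref{infinite} also gives quantitative information, because a bound
on the coding radius is enough to locate a branch. Call a kernel
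\emph{computable} if a program with access to the past can evaluate it to any
prescribed accuracy. Choose the fields $\mathbb F_k$ computably. Then $p_\pi$ is
computable whenever $\pi$ is.

\begin{theorem}\label{computable}
There is a computable regular kernel with a perfect simulation scheme and the
following property. For every finitary coding of its compatible law, the tail
$\tau$ of the coding radius is not bounded by any computable sequence of
rationals tending to zero.
\end{theorem}

\begin{proof}
By a theorem of Kleene \cite{Kleene}, there is a computable tree $\mathcal S$ on
$\mathbb N$ that has an infinite branch but no hyperarithmetical one. In
particular, none of its infinite branches is computable from the halting
problem. Let $\pi=\pi_{\mathcal S}$. The kernel $p_\pi$ is computable, and it has
a perfect simulation scheme by Theorem \ref{branch}.

Suppose that some finitary coding of $\mu_\pi$ has $\tau\leq\varphi$, with
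$\varphi$ computable and tending to zero. Let $r_j$ be the least $r$ such that
$m_j\varphi(r)\leq2^{-256m_j}$. These integers are computable and satisfy
\eqref{rj}. We can therefore compute the finite set of children of each vertex
of $\mathcal T$. A vertex has finitely many descendants in $\mathcal T$ exactly
when the search through them ends, so the halting problem decides this
question.

By Proposition \ref{infinite}, the root has infinitely many descendants in
$\mathcal T$. Moving at each step to the least child with infinitely many
descendants produces an infinite branch of $\pi$. This gives an infinite branch
of $\mathcal S$ that is computable from the halting problem, a contradiction.
\end{proof}

For this kernel, let $R$ be the coding radius of any finitary coding, for
instance the coalescence time of any scheme. By Markov's inequality,
$E\,\psi(R)=\infty$ for every computable, nondecreasing and unbounded
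$\psi:\mathbb N\to\mathbb N_+$. Even the iterated logarithms of $R$ have
infinite mean.

Moreover, no scheme can be programmed. Consider a program that reads
independent fair bits attached to the sites of $\mathbb Z$, halts almost surely
and returns $X_0$, and that returns $X_t$ when its input is shifted by $t$. The
probability that it fails to halt within $r$ steps, using only sites in
$[-r,r]$, is computable and tends to zero. Theorem \ref{computable} shows that
the output of such a program cannot have the compatible law. The requirement
that all sites be treated alike is essential in this argument: it does not
exclude procedures designed to sample one fixed finite window.

\end{document}
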